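\documentclass[11pt, a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}
\usepackage[margin=27mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\E}{{\rm E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\AICc}{{\rm AICc}}
\newcommand{\MAICc}{{\rm MAICc}}
\allowdisplaybreaks

\begin{document}

\title{Sharp and admissible improvements of\\ the corrected Akaike information criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In linear regression with $p$ explanatory variables and $q$ responses, Matsuda gave a one-parameter family of estimators of the Kullback--Leibler discrepancy that dominate the corrected Akaike information criterion, under a condition that requires $p\ge 2q+3$.
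We find the exact range of the tuning constant for domination, in closed form, when $p\ge 3q/2+2$ or $q\le 6$.
The formula does not extend to all dimensions, and we locate its boundary of validity up to an additive constant for every sample size.
For large samples, the boundary is $p=9q/8$, and no constant gives domination below $p=(8-4\sqrt3)q$.
For a single response and every $p\ge1$, we also give an explicit criterion that dominates the corrected criterion and is admissible.
\end{abstract}

\section{Introduction}
Let $Y\in\mathbb{R}^{n\times q}$ follow the linear regression model
\begin{align}
Y\sim{\rm N}_{n,q}(XB,I_n,\Sigma), \label{model}
\end{align}
where $X\in\mathbb{R}^{n\times p}$ is known and has rank $p\ge1$, while $B\in\mathbb{R}^{p\times q}$ and $\Sigma\succ O$ are unknown.
Maximum likelihood gives $\hat B=(X^\top X)^{-1}X^\top Y$ and $\hat\Sigma=(Y-X\hat B)^\top(Y-X\hat B)/n$.
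The Kullback--Leibler discrepancy of the fitted model is
\begin{align*}
d=nq\log(2\pi)+n\log\det\hat\Sigma+n\tr(\hat\Sigma^{-1}\Sigma)+\tr(\hat\Sigma^{-1}(\hat B-B)^\top X^\top X(\hat B-B)).
\end{align*}
The corrected Akaike information criterion \citep{Sugiura,Hurvich,Bedrick} is
\begin{align*}
\AICc=nq\log(2\pi)+n\log\det\hat\Sigma+n\ell,\qquad \ell=\frac{q(n+p)}{n-p-q-1}.
\end{align*}
It has the smallest variance among unbiased estimators of $\E[d]$ \citep{Davies}.

Estimating the random quantity $d$ is a problem of loss estimation, where unbiased estimators can often be improved \citep{Johnstone,Fourdrinier,MS}.
\citet{Matsuda} proved that
\begin{align}
\MAICc=\AICc-c\tr(\hat\Sigma(\hat B^\top X^\top X\hat B)^{-1}) \label{maicc}
\end{align}
dominates AICc for $0<c\le\bar c$, where $\bar c$ is explicit and can be positive only if $p\ge2q+3$.
On the basis of simulations, he suggested that this bound could be raised.
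We know of no published improvement of it.

In this study, we ask exactly which $c$ give domination.
Finite risk requires $p\ge q+4$, and the risk at $B=O$ requires $c\le c^*$ for an explicit $c^*>2\bar c$.
It is natural to conjecture that these conditions are sufficient.
We prove this when $p\ge3q/2+2$ or $q\le6$, which includes the whole range of Matsuda's theorem.
We then show that the conjecture is false in general.
Up to an additive absolute constant, it holds exactly when
\begin{align*}
p-q\ge\frac{q(n-p)^2}{8n(n+p)}.
\end{align*}
Below this boundary, we determine the best constant asymptotically.
These results rest on inequalities between moments of an inverse noncentral Wishart matrix; see \citet{Hillier} for exact expressions for moments of this type.

No choice of $c>0$ makes MAICc admissible.
For $q=1$, we construct a generalized Bayes criterion that dominates AICc and is admissible among all estimators.
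It is an analogue of the variance estimator of \citet{Brewster}, and it is available whenever AICc has finite risk.
For earlier admissibility results in loss estimation, see \citet{Johnstone} and \citet{Lele}.

Section~\ref{sec:frame} recalls the framework and the risk of MAICc.
Section~\ref{sec:exact} gives the exact range of $c$, and Section~\ref{sec:many} treats many responses.
Section~\ref{sec:adm} constructs the admissible criterion, and Section~\ref{sec:concl} lists what remains open.
The Appendix contains the technical lemmas.

\section{Loss estimation framework}\label{sec:frame}

\subsection{General setting}
The risk of an estimator $\lambda(Y)$ of $d$ is $\E_{B,\Sigma}[(\lambda-d)^2]$.
One estimator dominates another if its risk is nowhere larger and somewhere smaller.
An estimator that is not dominated is admissible.
The result that we sharpen is the following.

\begin{proposition}[\citealp{Matsuda}]\label{prop:M}
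Suppose that $n-p-q-1>0$ and
\begin{align*}
\bar c=\frac{4n^2}{(n-p)(q(n-p)+2)}\left(p-2q-2-\frac{q^2+q-2}{n-p-q-1}\right)>0.
\end{align*}
Then MAICc dominates AICc for $0<c\le\bar c$.
\end{proposition}

We write
\begin{align*}
m=n-p,\qquad \nu=p-q,
\end{align*}
and assume throughout that $m\ge q+4$.
This is exactly the condition for AICc to have finite risk, because the diagonal entries of the inverse of a $W_q(m,I_q)$ matrix are distributed as $1/\chi^2_{m-q+1}$.

\subsection{Risk of the modified criterion}
The criterion \eqref{maicc} is defined for $p\ge q$. Put
\begin{align*}
Z=(X^\top X)^{1/2}\hat B\Sigma^{-1/2},\qquad \Theta=(X^\top X)^{1/2}B\Sigma^{-1/2},\qquad W=n\Sigma^{-1/2}\hat\Sigma\Sigma^{-1/2}.
\end{align*}
Then $G=Z-\Theta$ has independent standard normal entries and is independent of $W\sim W_q(m,I_q)$.
Let $V=(Z^\top Z)^{-1}$, $t=\tr V$ and $R=VZ^\top\Theta$.
We use the following functions of $\Theta$:
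\begin{align*}
F&=\E[t], & F_{11}&=\E[t^2], & F_2&=\E[\tr V^2],\\
r&=\E[\tr R], & K&=\E[t\tr R], & H&=\E[\tr(VR)].
\end{align*}
For $\nu\ge4$, Lemma~\ref{lem:stein} shows that
\begin{align}
r=q-(\nu-1)F,\qquad K=qF+2F_2-(\nu-1)F_{11},\qquad H=F-(\nu-2)F_2+F_{11}. \label{rKH}
\end{align}
Define
\begin{align}
N&=(2n-q-1)F+K-(m-1)H \label{N1}\\
&=(n+p)F+((m-1)(\nu-2)+2)F_2-(m+\nu-2)F_{11}, \label{N2}
\end{align}
and
\begin{align*}
Q(\Theta)=\frac{N}{2F_2+mF_{11}},\qquad c_{\max}=\frac{4n^2}{m(m-q-1)}\Bigl(\inf_\Theta Q(\Theta)\Bigr)_+,
\end{align*}
where $x_+=\max(x,0)$.
The risk formula in the next lemma is due to \citet{Matsuda}, in the form \eqref{N2}.
We include a short derivation.

\begin{lemma}\label{lem:risk}
If $q\le p\le q+3$, then MAICc has infinite risk for every $c\neq0$.
If $p\ge q+4$, then
\begin{align}
\E[(\MAICc-d)^2-(\AICc-d)^2]=\frac{mc^2}{n^2}(2F_2+mF_{11})-\frac{4cN}{m-q-1}, \label{risk}
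\end{align}
and MAICc dominates AICc if and only if $0<c\le c_{\max}$.
\end{lemma}
\begin{proof}
We have $\MAICc-\AICc=-(c/n)\tr(WV)$ and $d-\AICc=n(L-\ell)$, where $L=\tr(W^{-1}(nI_q+G^\top G))$.
Given all columns of $Z$ but the $i$-th, $1/V_{ii}$ is noncentral chi-squared with $\nu+1$ degrees of freedom.
Hence $F_{11}<\infty$ if and only if $\nu\ge4$.
By Lemma~\ref{lem:wishart}, $\E[(\tr WV)^2]=m(2F_2+mF_{11})$.
This proves the first claim and gives the first term of \eqref{risk}.

For $\nu\ge4$, the same lemma gives
\begin{align*}
(m-q-1)\E[(L-\ell)\tr(WV)]=m\E[t(\tr G^\top G-pq)]-2nF-2\E[\tr(GVG^\top)].
\end{align*}
From Stein's identity, \eqref{dV} and $VZ^\top G=I_q-R$,
\begin{align*}
\E[t(\tr G^\top G-pq)]=-2(F-H),\qquad \E[\tr(GVG^\top)]=pF-(F-H)-(qF-K).
\end{align*}
Thus $(m-q-1)\E[(L-\ell)\tr(WV)]=-2N$, and \eqref{risk} follows.

At $\Theta=O$ we have $K=H=0$ and $N>0$, which excludes $c<0$.
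For $c>0$, \eqref{risk} is nonpositive for all $\Theta$ if and only if $c\le c_{\max}$.
By \eqref{N2}, it is the expectation of $a_1t+a_2\tr V^2+a_3t^2$ for constants $a_i$ with $a_1\neq0$.
This function of $Z$ is not almost everywhere zero, as the degrees of homogeneity show.
By completeness of the normal location family, \eqref{risk} does not vanish for all $\Theta$.
\end{proof}

\section{Exact range of domination}\label{sec:exact}
The next theorem shows that $B=O$ is the least favorable case for a wide range of dimensions.

\begin{theorem}\label{th:exact}
Consider the model \eqref{model} with $p\ge q+4$, and let
\begin{align*}
c^*=\frac{4n^2(2n-q-1)(p-q)(p-q-3)}{(n-p)(n-p-q-1)\{2(p-1)+(n-p)(q(p-q-2)+2)\}}.
\end{align*}
Then $c_{\max}\le c^*$.
If $p\ge3q/2+2$ or $q\le6$, then MAICc dominates AICc if and only if $0<c\le c^*$.
\end{theorem}
\begin{proof}
Solving \eqref{rKH} for $F_2$ and $F_{11}$, we obtain
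\begin{align*}
\nu(\nu-3)F_2&=(p-1)F-(\nu-1)H-K,\\
\nu(\nu-3)F_{11}&=(q(\nu-2)+2)F-2H-(\nu-2)K.
\end{align*}
Therefore
\begin{align*}
\nu(\nu-3)(2F_2+mF_{11})=DF-2(m+\nu-1)H-(m(\nu-2)+2)K,
\end{align*}
where
\begin{align*}
D=2(p-1)+m(q(\nu-2)+2)=q(m(\nu-2)+2)+2(m+\nu-1).
\end{align*}
Put $\kappa=(2n-q-1)/D$.
Since $K=H=0$ at $\Theta=O$, we have $Q(O)=\kappa\nu(\nu-3)$ and $c^*=4n^2Q(O)/(m(m-q-1))$.
Hence $c_{\max}\le c^*$, with equality if and only if
\begin{align}
\Psi:=N-Q(O)(2F_2+mF_{11})=\alpha_KK-\alpha_HH \label{Psi}
\end{align}
is nonnegative for every $\Theta$. Here
\begin{align}
\alpha_K=1+\kappa(m(\nu-2)+2)>0,\qquad \alpha_H=m-1-2\kappa(m+\nu-1). \label{alpha}
\end{align}
These coefficients satisfy $q\alpha_K-\alpha_H=n+p$ and
\begin{align*}
2\alpha_K+(\nu-2)\alpha_H=m(\nu-2)-(\nu-4)-2\kappa\nu(\nu-3)\le(\nu-2)(q\alpha_K-\alpha_H).
\end{align*}
Thus $\alpha_H/\alpha_K\le q/2-1/(\nu-2)$.

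On the other hand, Lemma~\ref{lem:ineq} gives
\begin{align*}
K\ge\gamma H\ge0,\qquad \gamma=\frac{q(2\nu-3)+2}{q+2\nu-2}.
\end{align*}
So $\Psi\ge0$ whenever $\gamma\ge q/2-1/(\nu-2)$.
The inequality $\gamma\ge q/2$ is equivalent to $q(2\nu-q-4)+4\ge0$, which holds if $p\ge3q/2+2$.
The remaining cases with $q\le6$ are $(q,\nu)=(5,4)$ and $(6,4)$.
There $\gamma=27/11>2$ and $\gamma=8/3>5/2$, respectively.
\end{proof}

The proofs of \eqref{risk} and Theorem~\ref{th:exact} use only $m>q+1$.
They therefore also cover $m=q+2$ and $m=q+3$, which are allowed in Proposition~\ref{prop:M}, if domination is defined there by the sign of \eqref{risk}.

\begin{corollary}\label{cor:half}
Under the assumptions of Proposition~\ref{prop:M}, we have $c_{\max}=c^*>2\bar c$.
Every estimator in that proposition is dominated by MAICc with $c=c^*/2$.
\end{corollary}
\begin{proof}
Since $p\ge2q+3$, Theorem~\ref{th:exact} applies.
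From $\nu(qm+2)-D=2(q-1)(m-1)\ge0$,
\begin{align*}
c^*\ge\frac{2n-q-1}{m-q-1}\cdot\frac{4n^2(\nu-3)}{m(qm+2)}>2\bar c.
\end{align*}
For each $\Theta$, \eqref{risk} is a convex quadratic in $c$ with one root at $0$ and the other at least $c^*$.
It is thus strictly decreasing on $[0,c^*/2]$.
\end{proof}

For a single response, the exact bound is\footnote{For $(n,p,q)=(30,10,1)$, the risk at $B=O$ is therefore smallest at $c=29\bar c/18$. A simulation in the arXiv version of \citet{Matsuda} reports about half this value, but the risk formula in that paper agrees with ours.}
\begin{align*}
c^*=\frac{8n^2(n-1)(p-4)}{(n-p-2)(n-p)(n-p+2)}=\frac{2(n-1)}{n-p-2}\,\bar c.
\end{align*}
Table~\ref{tab} compares the two bounds.
For $q=2$ it shows that $2\bar c<c^*/2$, which proves the numerical observation of \citet{Matsuda} that $c=2\bar c$ dominates $c=\bar c$ in this setting.

\begin{table}[htbp]
\centering
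\caption{The two bounds for $n=30$ and $p=10$. A dash means that $\bar c\le0$.}\label{tab}
\begin{tabular}{|c|c|c|c|c|c|c|}\hline
$q$ & 1 & 2 & 3 & 4 & 5 & 6\\ \hline
$\bar c$ & 49.1 & 16.1 & 4.0 & -- & -- & --\\ \hline
$c^*$ & 158.2 & 81.0 & 49.3 & 31.4 & 19.4 & 9.9\\ \hline
\end{tabular}
\end{table}

\section{Regression with many responses}\label{sec:many}
When $p/q$ is close to one, $B=O$ is no longer least favorable.
To describe this, put
\begin{align*}
\delta=\frac{p-q}{q},\qquad \tau=\frac{n+p}{n-p},\qquad \nu^*=\frac{q}{4\tau(1+\tau)}=\frac{q(n-p)^2}{8n(n+p)},
\end{align*}
and
\begin{align*}
\varphi(x)=\frac{\tau}{x}+\frac{\delta(1+x)^2}{1+\delta x^2}-\frac{n-q}{n-p},\qquad \varphi_{\min}=\min_{0<x\le1/\delta}\varphi(x).
\end{align*}

\begin{theorem}\label{th:many}
There is an absolute constant $C$ such that the following hold whenever $p\ge q+4$ and $n\ge p+q+4$.
\begin{itemize}
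\item[(i)] If $p-q\ge\nu^*+C$, then $c_{\max}=c^*$. If $p-q\le\nu^*-C$, then $c_{\max}<c^*$.
\item[(ii)] If $p\le2q$, then
\begin{align*}
\Bigl(\varphi_{\min}-\frac Cq\Bigr)_+\le\frac{(n-p)(n-p-q-1)}{4n^2}\,c_{\max}\le\Bigl(\varphi_{\min}+\frac Cq\Bigr)_+.
\end{align*}
\end{itemize}
\end{theorem}
\begin{proof}
For $\nu>q$, (i) follows from Theorem~\ref{th:exact}, so we assume $\nu\le q$.
Since $m>q$,
\begin{align*}
1\le\tau\le5,\qquad \nu^*\ge q/120,\qquad 0<Q(O)\le6,\qquad -2\le\varphi_{\min}\le\varphi(1)\le6.
\end{align*}
Any bounded set of values of $q$ can thus be covered by enlarging $C$, and we may assume that $q$ is large.
We call $\Theta$ \emph{scalar} if $\Theta^\top\Theta=\omega I_q$, and then write $F=F(\omega)$.

First, suppose that $\delta\le2^{-13}$.
From \eqref{rKH} and \eqref{N1},
\begin{align*}
N=2nF-mH-(\nu-4)F_2-(\nu-2)F_{11}\le m(6F-H).
\end{align*}
If $c_{\max}>0$, then $N>0$ everywhere, and $\omega^6F(\omega)$ is increasing by Lemma~\ref{lem:scalar}.
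The same lemma then gives $q/(2\nu)<F(q/2)\le4^6F(2q)\le2^{12}$, a contradiction.
So $c_{\max}=0$.
Since $\nu<\nu^*$ and $\varphi(10)<0$, both (i) and (ii) hold.

Next, suppose that $2^{-13}\le\delta\le1$, so that Lemma~\ref{lem:large} applies.
All implied constants below are absolute.
From \eqref{N2}, $F_2\le F_{11}$ and $F_{11}=O(F^2)$, there is an absolute $\epsilon\in(0,1/12)$ such that
\begin{align*}
Q(\Theta)\ge F/F_{11}-2>6\quad\text{if } F<\epsilon.
\end{align*}
Also, $\varphi(x)>6$ for $x<\epsilon$.
Hence only the values $F\ge\epsilon$ and $x\ge\epsilon$ matter.
We always have $F\le q/(\nu-1)=1/\delta+O(1/q)$, and by Lemma~\ref{lem:scalar} every value in $(0,1/\delta]$ is attained at a scalar $\Theta$.

Lemma~\ref{lem:large} and $r=q-(\nu-1)F$ give
\begin{align*}
\frac Nm=(1+\tau)F-\frac\nu mF^2-H+O(1/q),\qquad \frac{2F_2+mF_{11}}m=F^2+O(1/q),
\end{align*}
and
\begin{align*}
H\le\frac{F(1+F)(1-\delta F)}{1+\delta F^2}+O(1/q),
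\end{align*}
with equality for scalar $\Theta$.
Therefore $Q(\Theta)\ge\varphi(F)+O(1/q)$ for $F\ge\epsilon$, again with equality for scalar $\Theta$.
Since $\varphi'=O(1)$ in this range, $\inf_\Theta Q(\Theta)=\varphi_{\min}+O(1/q)$. This proves (ii).

For (i), we use that the errors in Lemma~\ref{lem:large} are proportional to $r$.
Since $\kappa=O(q^{-2})$, \eqref{alpha} and $q\alpha_K-\alpha_H=n+p$ give $\alpha_H/m=1+O(1/q)$ and $q\alpha_K/m=1+\tau+O(1/q)$.
Thus \eqref{Psi} satisfies
\begin{align*}
\frac\Psi m\ge\frac rq\left[\frac{F}{1+\delta F^2}\bigl\{(1+\tau)\delta F^2-F+\tau\bigr\}+O(1/q)\right],
\end{align*}
with equality for scalar $\Theta$.
The factor $F/(1+\delta F^2)$ is bounded away from zero for $F\ge\epsilon$.
The quadratic in braces has minimum $\tau(\nu-\nu^*)/\nu$, attained at
\begin{align*}
F=\frac1{2(1+\tau)\delta}\in\Bigl[\frac1{12},\frac1{4\delta}\Bigr].
\end{align*}
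If $\nu\ge\nu^*+C$ with $C$ large, it follows that $\Psi\ge0$ everywhere.
If $\nu\le\nu^*-C$, then a scalar $\Theta$ with this value of $F$ has $r>0$ and $\Psi<0$.
\end{proof}

For large $n$, this gives two thresholds for $p/q$, at $9/8$ and at $8-4\sqrt3\approx1.072$.

\begin{corollary}
There is an absolute constant $C$ such that the following hold for $p\ge q+4$.
\begin{itemize}
\item[(i)] If $p\ge9q/8+C$, then $c_{\max}=c^*$ for every $n\ge p+q+4$. If $p\le9q/8-C$, then $c_{\max}<c^*$ for all large $n$.
\item[(ii)] If $p\ge(8-4\sqrt3)q+C$, then for every $n\ge p+q+4$, MAICc dominates AICc for some $c$. If $p\le(8-4\sqrt3)q-C$, then for all large $n$ it does so for no $c$.
\end{itemize}
\end{corollary}
\begin{proof}
Part (i) holds because $\nu^*$ increases to $q/8$ as $n\to\infty$.
For (ii), we may assume $\delta\le1$.
With $\delta_*=7-4\sqrt3$ and $x_*=1+2/\sqrt3$,
\begin{align*}
\varphi(x)=\frac{(1-x/x_*)^2}{x(1+\delta x^2)}+(\delta-\delta_*)\frac{1+3x}{1+\delta x^2}+\frac{2p/x-\nu}{m}.
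\end{align*}
On $(0,1/\delta]$, the last term is positive and $1+3x\ge1+\delta x^2$.
So $\varphi_{\min}\ge\delta-\delta_*$ if $\delta\ge\delta_*$, while $\lim_{n\to\infty}\varphi(x_*)\le\delta-\delta_*$ if $\delta<\delta_*$.
Now apply Theorem~\ref{th:many}(ii).
\end{proof}

\section{An admissible criterion for a single response}\label{sec:adm}
The discrepancy always exceeds $nq\log(2\pi)+n\log\det\hat\Sigma$, but MAICc with $c>0$ falls below this value with positive probability.
Thus it can be improved by truncation.
We now give a criterion for $q=1$ that cannot be improved.

Let $y\sim{\rm N}_n(X\beta,\sigma^2I_n)$, and put
\begin{align*}
z=(X^\top X)^{1/2}\hat\beta,\qquad \theta=(X^\top X)^{1/2}\beta,\qquad S=\|y-X\hat\beta\|^2,\qquad T=\|z\|^2/S.
\end{align*}
Then $d=\AICc+n(L-\ell)$, where $L=(n\sigma^2+\|z-\theta\|^2)/S$ and $\ell=(n+p)/(m-2)>1$.
Estimating $d$ is therefore equivalent to estimating $L$.
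In the following, BAICc stands for ``Bayes AICc.''

\begin{theorem}\label{th:adm}
Let $q=1$, $p\ge1$ and $n\ge p+5$. Define ${\rm BAICc}=\AICc-nh$, where
\begin{align*}
h=\frac{2(1+T)^{1-n/2}}{(n-2)M(T)},\qquad M(T)=\int_0^1\frac{u^{p/2-1}(1+uT)^{-n/2}}{\ell+u}\,{\rm d}u.
\end{align*}
Then BAICc has strictly smaller risk than AICc at every $(\beta,\sigma^2)$, and it is admissible.
\end{theorem}

The prior below is a normal scale mixture in the style of \citet{Strawderman}.
We prove domination by the integral expression of the risk difference of \citet{Kubokawa}.
We prove admissibility by the method of \citet{Blyth}, with squared cutoff functions as in \citet{Brown}; see \citet{Maruyama} for its use with an unknown scale.

\begin{proof}
\emph{Step 1: Bayes representation.}
Consider the improper prior
\begin{align}
\theta\mid u,\sigma^2\sim{\rm N}_p\Bigl(0,\frac{1-u}{u}\sigma^2I_p\Bigr),\qquad \frac{{\rm d}u}{u(\ell+u)}\,\frac{{\rm d}\sigma^2}{\sigma^2}\quad(0<u<1). \label{prior}
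\end{align}
The posterior density of $u$ is the integrand of $M(T)$ divided by $M(T)$, and
\begin{align}
\sigma^2\mid u,y\sim\frac{S(1+uT)}{\chi^2_n},\qquad \theta\mid u,\sigma^2,y\sim{\rm N}_p((1-u)z,(1-u)\sigma^2I_p). \label{post}
\end{align}
Hence
\begin{align*}
\ell-\E[L\mid u,y]=\ell-\frac{(n+p-pu)(1+uT)}{n-2}-u^2T=(\ell+u)\Bigl\{1-\frac{m-2}{n-2}(1+uT)\Bigr\}.
\end{align*}
Also,
\begin{align*}
\frac{\partial}{\partial u}\bigl\{u^{p/2}(1+uT)^{1-n/2}\bigr\}=\frac{n-2}2u^{p/2-1}(1+uT)^{-n/2}\Bigl\{1-\frac{m-2}{n-2}(1+uT)\Bigr\}.
\end{align*}
Integrating over $u$, we find that the posterior mean of $L$ is $\hat L=\ell-h$.

\emph{Step 2: Domination.}
By scale invariance, let $\sigma^2=1$.
Regard $h$ as a function of $\rho=T/(1+T)$.
By Lemma~\ref{lem:h}, it decreases from the finite value $h(0)$ to $h(1)=0$.
So $h(\rho)=\int_\rho^1(-h')$ and $h(\rho)^2=\int_\rho^12h(-h')$.
The risk of BAICc minus that of AICc is $n^2\E[h^2-2h(\ell-L)]$, which therefore equals
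\begin{align}
2n^2\int_0^1\bigl\{h(x){\rm P}(\rho\le x)-\E[(\ell-L)1(\rho\le x)]\bigr\}(-h'(x))\,{\rm d}x. \label{ierd}
\end{align}

Let $\pi_j$ be the Poisson probabilities with mean $\|\theta\|^2/2$.
For a bounded function $f$, put $f_k=\E[f(\chi^2_k)]$.
Expanding $\|z-\theta\|^2$ and using \eqref{shift} and $\|\theta\|^2\pi_{j-1}=2j\pi_j$, we get
\begin{align*}
\E[\|z-\theta\|^2f(\|z\|^2)]=\sum_{j\ge0}\pi_j\{(p+2j)f_{p+2j+2}-4jf_{p+2j}+2jf_{p+2j-2}\},
\end{align*}
where terms with a factor $j$ are omitted for $j=0$.
Write $a=p/2+j$ and $b=m/2$, and let $I_{a,b}=I_{a,b}(x)$ be the beta distribution function.
Then ${\rm P}(\rho\le x)=\sum_j\pi_jI_{a,b}$.
Since $\E[f(S)/S]=f_{m-2}/(m-2)$, we also have $\E[(\ell-L)1(\rho\le x)]=\sum_j\pi_jJ_j(x)$, where
\begin{align*}
J_j=\ell(I_{a,b}-I_{a,b-1})+\frac{a(I_{a,b-1}-I_{a+1,b-1})-j(I_{a-1,b-1}-I_{a,b-1})}{b-1}.
\end{align*}
The recurrences $a(I_{a,b}-I_{a+1,b})=b(I_{a,b+1}-I_{a,b})=x^a(1-x)^b/{\rm B}(a,b)$ reduce this to
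\begin{align*}
J_j(x)=k_j(x)\Bigl\{\ell+1-\frac{j}{(a+b-2)x}\Bigr\},\qquad k_j(x)=\frac{x^a(1-x)^{b-1}}{(a+b-1){\rm B}(a,b)}.
\end{align*}

Since $(1-s)^{b-1}$ is decreasing in $s$,
\begin{align*}
\int_0^xs^{a-1}(1-s)^{b-1}{\rm d}s\le\frac{px^j}{2a}\int_0^xs^{p/2-1}(1-s)^{b-1}{\rm d}s.
\end{align*}
With Lemma~\ref{lem:h}(a), this gives
\begin{align*}
hI_{a,b}<(\ell+1)\frac{p(a+b-1)}{(n-2)a}k_j=\Bigl\{\ell+1-\frac{2(n-1)j}{(n-2)a}\Bigr\}k_j.
\end{align*}
Thus \eqref{ierd} is strictly smaller than
\begin{align}
2n^2\sum_{j\ge1}j\pi_j\int_0^1\Bigl\{\frac1{(a+b-2)x}-\frac{2(n-1)}{(n-2)a}\Bigr\}k_j(x)(-h'(x))\,{\rm d}x. \label{last}
\end{align}
By Lemma~\ref{lem:h}(b), the weight $k_j(-h')$ is a nondecreasing function times the ${\rm Beta}(a+1,b+n/2-2)$ density.
The weighted mean of $1/x$ is therefore at most its mean under this beta distribution, namely $(a+b+n/2-2)/a$.
For $j\ge1$ we have $a+b-2\ge n/2-1$, and so
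\begin{align*}
\frac{a+b+n/2-2}{a+b-2}\le1+\frac n{n-2}=\frac{2(n-1)}{n-2}.
\end{align*}
Every term of \eqref{last} is nonpositive, which proves strict domination.

\emph{Step 3: Admissibility.}
In this step, $C$ denotes constants depending only on $n$ and $p$, and $\E_y$ denotes posterior expectation under \eqref{prior}.
Put
\begin{align*}
\xi=(\log\sigma^2,\log(\sigma^2/u)),\qquad \hat\xi=(\log S,\log\|z\|^2),\qquad \varepsilon=\hat\xi-\xi.
\end{align*}
The prior density of $\xi$ is $1/(\ell+u)\le1$ on the half-plane $\xi_2>\xi_1$.
Given $\xi$, the coordinates of $\varepsilon$ are independent and distributed as $\log\chi^2_m$ and $\log\chi^2_p$.
From \eqref{post},
\begin{align*}
\E[1+L^2\mid\xi,y]\le1+C\frac{(\sigma^2+u\|z\|^2)^2}{S^2}\le Cw(\varepsilon),\qquad w(\varepsilon)=1+e^{-2\varepsilon_1}(1+e^{\varepsilon_2})^2.
\end{align*}
Since $m>4$, we have $\E[\|\varepsilon\|^2w(\varepsilon)]<\infty$ and
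\begin{align*}
\E_y[L^2]\le C\E_y[(1+uT)^2]\le C\frac{\int_0^Ts^{p/2-1}(1+s)^{2-n/2}{\rm d}s}{\int_0^Ts^{p/2-1}(1+s)^{-n/2}{\rm d}s}\le C.
\end{align*}

For $k>1$, let $\psi(\xi)=\min\{1,(1-\log\|\xi\|/\log k)_+\}$.
It has compact support, equals one on the unit disc, and satisfies $\int_{\mathbb{R}^2}\|\nabla\psi\|^2=2\pi/\log k$.
Put $\bar\psi=\E_y[\psi]$ and $\hat\psi=\psi(\hat\xi)$.
For any estimator $\tilde L$, completing the square and using $\E_y[L-\hat L]=0$ gives
\begin{align*}
\E_y[\psi^2\{(\hat L-L)^2-(\tilde L-L)^2\}]&\le\frac{(\E_y[(\psi+\bar\psi)(\psi-\bar\psi)(L-\hat L)])^2}{\E_y[\psi^2]}\\
&\le4\E_y[(\psi-\bar\psi)^2(L-\hat L)^2]\\
&\le C\E_y[(\psi-\hat\psi)^2w(\varepsilon)].
\end{align*}
The second line is the Cauchy--Schwarz inequality.
The third uses $(\psi-\bar\psi)^2\le2(\psi-\hat\psi)^2+2\E_y[(\psi-\hat\psi)^2]$ and the two bounds on $L^2$.

Let $\tilde L$ have bounded risk, and integrate over the marginal measure of $y$.
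Under the finite prior obtained by multiplying \eqref{prior} by $\psi^2$, the Bayes risk of $\hat L$ exceeds that of $\tilde L$ by at most
\begin{align}
C\,\E\Bigl[w(\varepsilon)\int_{\mathbb{R}^2}(\psi(\xi+\varepsilon)-\psi(\xi))^2{\rm d}\xi\Bigr]\le C\,\E[\|\varepsilon\|^2w(\varepsilon)]\frac{2\pi}{\log k}. \label{blyth}
\end{align}
If an estimator dominated $\hat L$, its average $\tilde L$ with $\hat L$ would have strictly smaller risk everywhere.
Indeed, the loss is strictly convex and all sampling distributions have the same null sets.
The difference of Bayes risks would then stay above a positive constant as $k\to\infty$, contradicting \eqref{blyth}.
\end{proof}

\section{Conclusion}\label{sec:concl}
We found the exact range of constants for which MAICc dominates AICc, located the dimensions where this formula ceases to hold, and gave an admissible improvement for a single response.
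Two problems remain.
First, the constant $C$ in Theorem~\ref{th:many} is not computed, and our proof would give a very large value.
Thus, for moderate $q\ge7$ and $q+4\le p<3q/2+2$, we do not decide whether $c_{\max}=c^*$.
Second, the proof of admissibility uses that the prior has only two hyperparameters, and we do not have an explicit admissible improvement for $q\ge2$.

\appendix

\section{Expectation formulas}

\begin{lemma}\label{lem:wishart}
If $W\sim W_q(m,I_q)$ with $m>q+1$, and $A$ and $V$ are fixed symmetric matrices, then
\begin{align*}
\E[(\tr WV)^2]&=m^2(\tr V)^2+2m\tr V^2,\\
\E[\tr(W^{-1}A)\tr(WV)]&=\frac{m\tr A\tr V-2\tr(AV)}{m-q-1}.
\end{align*}
\end{lemma}
\begin{proof}
These standard formulas follow by differentiating, at $s=0$, the identities $\E[e^{-s\tr(WV)/2}]=\det(I_q+sV)^{-m/2}$ and
\begin{align*}
\E[W^{-1}e^{-s\tr(WV)/2}]=\det(I_q+sV)^{-m/2}\frac{I_q+sV}{m-q-1}.
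\end{align*}
\end{proof}

In this section and the next, $\nu\ge4$.
With $\partial_{ib}=\partial/\partial Z_{ib}$, differentiation of the inverse gives
\begin{align}
\partial_{ib}V_{cd}=-V_{cb}(ZV)_{id}-(ZV)_{ic}V_{bd}. \label{dV}
\end{align}
We use the identity $\E[G_{ib}f(Z)]=\E[\partial_{ib}f(Z)]$ of \citet{Stein}.
It holds if $f$ is locally absolutely continuous on almost every line parallel to a coordinate axis and $\partial_{ib}f$ is integrable.
Almost every such line consists of matrices of full rank, because $p>q$.
The derivatives that occur are bounded by a constant times $1+t^2+(\tr G^\top G)^2$, so the identity applies.

\begin{lemma}\label{lem:stein}
The identities \eqref{rKH} hold, and $\E[R_{ii}]=1-(\nu-1)\E[V_{ii}]$. Moreover,
\begin{align*}
\E[\tr R^\top R]&=r-(\nu-1)H+K,\\
\E[\tr R^2]&=r-(\nu-2)H,\\
\E[(\tr R)^2]&=qr-(\nu-1)K+H.
\end{align*}
\end{lemma}
\begin{proof}
Let $\mathcal{D}_{ab}=\sum_i(ZV)_{ia}\partial_{ib}$. From \eqref{dV},
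\begin{align*}
\sum_i\partial_{ib}(ZV)_{ia}=(\nu-1)V_{ab},\quad \mathcal{D}_{ab}V_{cd}=-V_{cb}V_{ad}-V_{ac}V_{bd},\quad \mathcal{D}_{ab}R_{cd}=-V_{ac}R_{bd}.
\end{align*}
For a $q\times q$ matrix function $A(Z)$, we have $\tr(A^\top R)=\tr A-\tr(G^\top ZVA)$.
Stein's identity gives
\begin{align*}
\E[\tr(A^\top R)]=\E\Bigl[\tr A-(\nu-1)\tr(VA)-\sum_{a,b}\mathcal{D}_{ab}A_{ab}\Bigr].
\end{align*}
Constant matrices $A$ give the formulas for $r$ and $\E[R_{ii}]$.
For $A=tI_q$, $V$, $R$, $R^\top$ and $(\tr R)I_q$, the quantity $-\sum_{a,b}\mathcal{D}_{ab}A_{ab}$ equals
\begin{align*}
2\tr V^2,\qquad \tr V^2+t^2,\qquad t\tr R,\qquad \tr(VR),\qquad \tr(VR),
\end{align*}
respectively. This yields the other five identities.
\end{proof}

\begin{lemma}\label{lem:ineq}
For every $\Theta$, we have $H\ge0$ and $(q+2\nu-2)K\ge(q(2\nu-3)+2)H$.
\end{lemma}
\begin{proof}
The Cauchy--Schwarz inequality for the symmetric part of $R$ gives
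\begin{align*}
2(\tr R)^2\le q(\tr R^\top R+\tr R^2).
\end{align*}
Take expectations and use Lemma~\ref{lem:stein}.
The terms in $r$ cancel, and the second claim follows.

For the first claim, write the singular value decomposition as $Z=\sum_jZ_j$, where $Z_j$ has rank one and singular value $\sigma_j$.
With $x_j=\tr(Z_j^\top\Theta)$, we have $\tr(VR)=\sum_j\sigma_j^{-4}x_j$.
The law of $Z$ has density proportional to $\exp(\sum_lx_l)$ with respect to the centered normal law.
The centered law is invariant under $Z_j\mapsto-Z_j$.
Averaging over this sign replaces $x_je^{x_j}$ by $x_j\sinh x_j\ge0$, so $\E[\sigma_j^{-4}x_j]\ge0$.
\end{proof}

\section{Expectation formulas for many responses}
For $w\sim{\rm N}_k(\mu,I_k)$ and $\lambda=\|\mu\|^2$, let $w_\perp$ be the component of $w$ orthogonal to $\mu\neq0$.
We use the standard identities
\begin{align}
\E[\mu^\top w\,f(\|w\|^2)]=\lambda\E[f(\chi^2_{k+2}(\lambda))],\quad \E[\|w_\perp\|^2f(\|w\|^2)]=(k-1)\E[f(\chi^2_{k+2}(\lambda))]. \label{shift}
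\end{align}
For $j>0$ and $k>2j+2$, we also have
\begin{align}
(k+\lambda)^{-j}\le\E[(\chi^2_k(\lambda))^{-j}]\le(k+\lambda-2j-2)^{-j}. \label{chi}
\end{align}
The lower bound is Jensen's inequality.
For the upper bound, the Laplace transform shows that the expectation is $2^{-j}\Gamma(j)^{-1}\int_0^1u^{j-1}(1-u)^{k/2-j-1}e^{-\lambda u/2}{\rm d}u$, and we use $1-u\le e^{-u}$.

By orthogonal invariance, we may assume that the $i$-th column of $\Theta$ is $\theta_i=\sqrt{\omega_i}e_i$, where $e_i$ is the $i$-th unit vector of $\mathbb{R}^p$.
Put $v_i=\E[V_{ii}]$ and $r_i=\E[R_{ii}]$.

Fix $i$. Let $z$ be the $i$-th column of $Z$, and let $Z_-$ consist of the other columns.
Let $g^\top$ be the $i$-th row of $Z_-$, and let $\tilde Z$ consist of its other rows.
Then $g\sim{\rm N}_{q-1}(0,I_{q-1})$ is independent of $\tilde Z$. Define
\begin{gather*}
V_-=(Z_-^\top Z_-)^{-1},\quad t_-=\tr V_-,\quad \tilde V=(\tilde Z^\top\tilde Z)^{-1},\quad a=1+g^\top\tilde Vg,\quad b=g^\top\tilde V^2g,\\
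\Pi=I_p-Z_-V_-Z_-^\top,\qquad w=\Pi z,\qquad \eta=V_-Z_-^\top z,\qquad \bar\eta=V_-Z_-^\top\theta_i.
\end{gather*}
The Sherman--Morrison formula gives $\Pi_{ii}=1/a$ and $\|\bar\eta\|^2=\omega_ib/a^2$.
Given $Z_-$, the vectors $w$ and $\eta$ are independent, and $\eta\sim{\rm N}_{q-1}(\bar\eta,V_-)$.
The vector $w$ is normal with identity covariance on a space of dimension $\nu+1$, and its mean $\Pi\theta_i$ has squared norm $\lambda=\omega_i/a$.
Block inversion gives
\begin{align}
\begin{aligned}
V_{ii}&=\|w\|^{-2}, & t&=t_-+V_{ii}(1+\|\eta\|^2),\\
R_{ii}&=\theta_i^\top w/\|w\|^2,\qquad & (VR)_{ii}&=V_{ii}\{(1+\|\eta\|^2)R_{ii}-\eta^\top\bar\eta\}.
\end{aligned}\label{block}
\end{align}
In particular, $r_i\ge0$ by \eqref{shift}, so that $0\le r\le q$ and $F\le q/(\nu-1)$.

\begin{lemma}\label{lem:scalar}
For $\Theta^\top\Theta=\omega I_q$, the function $F(\omega)$ is continuous on $[0,\infty)$ and satisfies
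\begin{align*}
\omega F'(\omega)=-H,\qquad F(\omega)\ge\frac{q-\omega}{\nu-1}\quad(\omega>0),\qquad F(\omega)\le\frac{2q}\omega\quad(\omega\ge2q).
\end{align*}
\end{lemma}
\begin{proof}
Finite expectations in a normal location family are smooth in the mean.
By Stein's identity and \eqref{dV}, the derivative of $F$ along $s\mapsto s\Theta$ at $s=1$ is $-2H$.
This is the first claim.

For the second, $I_p-ZVZ^\top=\Pi-ww^\top/\|w\|^2$ has $(i,i)$ entry $\|w_\perp\|^2/(a\|w\|^2)$.
By \eqref{shift}, this entry has expectation $\nu r_i/\omega$.
The matrix is a projection with trace $\nu$, so $r\le\omega$. Now use \eqref{rKH}.

For the third, let $F^{(j)}$ be the value of $F$ in dimensions $(\nu+j,j)$ with the same $\omega$, and let $F^{(0)}=0$.
By \eqref{chi}, $v_i\le\E[1/\lambda]=\E[a]/\omega$.
Hence $F^{(j)}\le j(1+F^{(j-1)})/\omega$.
If $\omega\ge2q$, induction gives $F^{(j)}\le2j/\omega\le1$ for $j\le q$.
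\end{proof}

The leading term of $v_i$ in the next proof is the known deterministic equivalent for information-plus-noise matrices \citep{Dozier,Hachem}.
What we need in addition is an error proportional to $r$, uniformly in $\Theta$.

\begin{lemma}\label{lem:large}
Suppose that $2^{-13}\le\delta\le1$ and that $q$ exceeds a suitable absolute constant.
Then, with absolute implied constants and uniformly in $\Theta$,
\begin{gather*}
F_2=O(1/q),\qquad F_{11}=O(F^2),\qquad F_{11}=F^2+O(1/q),\\
K=r\{F+O(1/q)\},\qquad H\le\frac rq\Bigl\{\frac{F(1+F)}{1+\delta F^2}+O(1/q)\Bigr\}.
\end{gather*}
The last relation is an equality if $\Theta$ is scalar.
\end{lemma}
\begin{proof}
First we bound the operator norm of $V$.
There is a $1/4$-net of the unit sphere with at most $9^q$ points, and $\|V\|\le2\max_xx^\top Vx$ over this net.
For a unit vector $x$, the variable $1/(x^\top Vx)$ is a mixture of noncentral $\chi^2_{\nu+1}$ variables.
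So \eqref{chi} with $j=\nu/4$ gives
\begin{align*}
(\E\|V\|^j)^{1/j}\le\frac{2\cdot9^{4/\delta}}{\nu/2-1}=O(1/q).
\end{align*}
The same bound holds for $\tilde V$ and for $V_-\preceq\tilde V$.
We take $q$ so large that $j\ge10$.
In particular, $F_2=O(1/q)$.

Fix $i$, and put $\zeta=(a,t_-,\nu b)$ and $\zeta_0=(1+F,F,\nu F_2)=O(1)$.
Both $\tilde V-V_-$ and $V-V_-$ are positive semidefinite of rank at most one, where $V_-$ is padded with zeros in the second difference.
By interlacing, for $k=1,2$,
\begin{align*}
0\le\tr\tilde V^k-\tr V_-^k\le\|\tilde V\|^k,\qquad 0\le\tr V^k-\tr V_-^k\le\|V\|^k.
\end{align*}
Hence $\E[\zeta]=\zeta_0+O(1/q)$.
The gradients with respect to $Z_-$ satisfy
\begin{gather*}
\|\nabla a\|\le2\|\tilde V\|\|g\|+2\|\tilde V\|^{3/2}\|g\|^2,\qquad \|\nabla b\|\le2\|\tilde V\|^2\|g\|+4\|\tilde V\|^{5/2}\|g\|^2,\\
\|\nabla t_-\|=2(\tr V_-^3)^{1/2}.
\end{gather*}
The Gaussian Poincar\'e inequality ${\rm Var}[f]\le\E\|\nabla f\|^2$, applied to $f$ and to $(f-\E f)^2$, gives $\E(f-\E f)^4=O(\E\|\nabla f\|^4)$.
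Therefore $\E\|\zeta-\zeta_0\|^4=O(q^{-2})$.
By Taylor's theorem,
\begin{align}
\E[f(\zeta)]=f(\zeta_0)+O(1/q) \label{taylor}
\end{align}
whenever the first and second derivatives of $f$ are $O(1+\|\zeta\|^2)$ on $\{a\ge1\}$.

Let $\Delta=\nu a+\omega_i$, so that $\nu+\lambda=\Delta/a$, and put $U=1+t_-+\nu b$.
From \eqref{shift}, \eqref{chi} and \eqref{block},
\begin{align*}
\E[V_{ii}\mid Z_-]&=\frac a\Delta(1+O(1/q)),\qquad \E[R_{ii}\mid Z_-]=\frac{\omega_i}\Delta(1+O(1/q)),\\
\E[V_{ii}R_{ii}\mid Z_-]&=\frac{\omega_ia}{\Delta^2}(1+O(1/q)).
\end{align*}
Since $\E[\|\eta\|^2\mid Z_-]=t_-+\omega_ib/a^2$ and $\E[\eta^\top\bar\eta\mid Z_-]=\omega_ib/a^2$, it follows that
\begin{align*}
\E[tR_{ii}\mid Z_-]&=\frac{\omega_i}\Delta\{t_-+O(U/q)\},\\
\E[(VR)_{ii}\mid Z_-]&=\frac{\omega_i}{\Delta^2}\{a(1+t_-)-\nu b\}+\frac{\omega_i}\Delta O(U/q^2).
\end{align*}
Let $\Delta_0=\nu(1+F)+\omega_i$.
The function $\Delta_0/\Delta$ and its first two derivatives are $O(1)$ on $\{a\ge1\}$, uniformly in $\omega_i$.
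Thus \eqref{taylor} gives
\begin{gather*}
v_i=\frac{1+F}{\Delta_0}(1+O(1/q)),\qquad r_i=\frac{\omega_i}{\Delta_0}(1+O(1/q)),\qquad \E[tR_{ii}]=r_i\{F+O(1/q)\},\\
\E[(VR)_{ii}]=v_ir_i\Bigl(1+F-\frac{\nu F_2}{1+F}\Bigr)+O(r_i/q^2).
\end{gather*}

Summing the third relation over $i$ gives the formula for $K$.
With \eqref{rKH}, it implies $F_{11}=F^2+O(1/q)$ and then $\nu F_2=F+F^2-H+O(1/q)$.
Also, \eqref{chi} gives $\E[V_{ii}^2]=O(\E[a^2]/\Delta_0^2)=O(v_i^2)$, so $F_{11}=O(F^2)$ by Minkowski's inequality.

Finally, let $s=\sum_iv_ir_i$.
By Lemma~\ref{lem:stein} and the Cauchy--Schwarz inequality,
\begin{align*}
0\le s=F-(\nu-1)\sum_iv_i^2\le F-\frac{\nu-1}qF^2=\frac{Fr}q\le F,
\end{align*}
and $s=Fr/q$ for scalar $\Theta$.
Summing the formula for $\E[(VR)_{ii}]$ gives $H=s(1+H/(1+F))+O(r/q^2)$, that is,
\begin{align*}
H=\frac{(1+F)s}{1+F-s}+O(r/q^2).
\end{align*}
The fraction increases in $s$.
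At $s=Fr/q$, its denominator is $1+\delta F^2+O(1/q)$.
This proves the last claim.
\end{proof}

\section{Properties of the Bayes correction}

\begin{lemma}\label{lem:h}
As a function of $\rho=T/(1+T)\in(0,1)$, the correction $h$ in Theorem~\ref{th:adm} has the following properties.
\begin{itemize}
\item[(a)] $\displaystyle h(\rho)\int_0^\rho s^{p/2-1}(1-s)^{m/2-1}{\rm d}s<\frac{2(\ell+1)}{n-2}\rho^{p/2}(1-\rho)^{m/2-1}$.
\item[(b)] $-h'(\rho)(1-\rho)^{2-n/2}$ is positive and nondecreasing.
\end{itemize}
\end{lemma}
\begin{proof}
For (a), use $\ell+u<\ell+1$ in $M(T)$ and substitute $s=uT/(1+uT)$.

For (b), let $x=u(1+T)/(1+uT)\in(0,1)$.
Under the posterior distribution of $u$, it has density proportional to
\begin{align*}
f_\rho(x)=\frac{x^{p/2-1}(1-\rho x)^{m/2}}{\ell(1-\rho x)+(1-\rho)x}.
\end{align*}
Let $\bar x(\rho)$ be its mean.
Then $(1+T)M'(T)/M(T)=-n\bar x(\rho)/2$, and hence
\begin{align*}
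-h'(\rho)(1-\rho)^{2-n/2}=-(1+T)^{n/2}\frac{{\rm d}h}{{\rm d}T}=\frac{n-2-n\bar x(\rho)}{(n-2)M(T)}.
\end{align*}
Since $\ell>1$ and $m\ge5$,
\begin{align*}
\frac{\partial^2\log f_\rho(x)}{\partial\rho\,\partial x}=-\frac{m}{2(1-\rho x)^2}+\frac{\ell(\ell+1)}{(\ell(1-\rho x)+(1-\rho)x)^2}\le\frac{1+1/\ell-m/2}{(1-\rho x)^2}<0.
\end{align*}
By this monotone likelihood ratio, $\bar x$ is nonincreasing.
Also, $f_0(x)=x^{p/2-1}/(\ell+x)$ gives $\bar x(0)\le p/(p+2)<(n-2)/n$.
So $n-2-n\bar x(\rho)$ is positive and nondecreasing, while $M$ is decreasing.
\end{proof}

\end{document}
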